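\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{pf}{\smallskip\noindent\emph{Proof.}}{\hfill Q.E.D.\bigbreak}
\newenvironment{mainthm}[1]{\medbreak\noindent{\bf Theorem #1.}\itshape}{\medbreak}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\C{{\mathbb C}}\def\F{{\mathbb F}}
\def\K{{\mathcal K}}\def\vg{\varGamma}\def\vp{\varphi}
\def\Spec{\operatorname{Spec}}\def\dlog{\operatorname{dlog}}
\def\rank{\operatorname{rank}}\def\ord{\operatorname{ord}}
\def\lra{\longrightarrow}\def\ot{\otimes}\def\op{\oplus}
\def\ol#1{\overline{#1}}\def\fp{{\mathfrak p}}

\begin{document}
\title{An elementary proof of Asakura's congruences\\
for $K_2$ of Tate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
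Let $E$ be the Tate curve over $R((t))$, where $R$ is unramified over $\Z_p$.
Asakura proved that the $k$-th Lambert coefficients of a 2-form in the dlog
image of $K_2(E)$ are divisible by $k^2$. We prove this by writing down a
1-form on an annulus and comparing its constant terms on the two boundary
circles. We also shorten the proof of his companion theorem on elliptic
surfaces, and remove a finiteness hypothesis from it.
\end{abstract}

\section{Introduction}
For a smooth variety $U$, the map $\{a,b\}\mapsto da/a\wedge db/b$ sends
$\vg(U,\K_2)$ to the logarithmic 2-forms on $U$. Over $\C$, a conjecture of
Beilinson describes the $\Q$-span of the image in terms of periods, which are
hard to compute. In \cite{A}, Asakura obtained a computable bound for this
image when $U$ is an elliptic surface with its singular fibers removed.

His bound comes from two theorems. The principal one, Theorem A, says that
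the expansion of a form $\dlog\xi$ at a multiplicative fiber satisfies
congruences modulo $k^2$. Theorem B is a saturation statement which allows
these congruences to be used modulo $p$. We reprove both theorems here, using
no result of \cite{A}. The rank bounds follow from them as in
\cite[\S3.3, \S6.1]{A}.

\smallskip

The original proof of Theorem A (\cite[\S4, \S5]{A}) constructs a map
$\tau_\infty$ from $K_2$ of the Tate curve to the units of the base. This
requires localization sequences on a regular model and special elements of
$K_2$. The map is then compared with the dlog map and with the \'etale
regulator. The Merkurjev--Suslin theorem gives the relation
$\{\tau_\infty(\xi),q\}=0$ modulo powers of $p$, and Kato's explicit
reciprocity law turns this relation into the congruences. Later Asakura and
Sato \cite[Theorem 3.2.3]{AS} proved the congruences for classes in syntomic
cohomology, by the methods of $p$-adic Hodge theory. We know of no other
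proofs, and we do not treat that extension.

Our proof, in \S\ref{symbolsect} and \S\ref{pfAsect}, is a computation with
power series. From $K$-theory it needs only the presentation of $K_2$ of a
local ring by symbols. Let $f$ be the expansion of $\dlog\xi$ and $\vp$ the
Frobenius. We attach to $\xi$ a 1-form on the annulus $|q|\le|u|\le1$. Its
exterior derivative shows that $\vp f-f$ is a derivative. Its invariance
under $u\mapsto qu$ shows that $\vp f-f$ is a \emph{second} derivative, and
this is the theorem.

Our proof of Theorem B has the same ingredients as Asakura's: Suslin's
theorem, intersection matrices, weights, and the Hochschild--Serre spectral
sequence. It is shorter because it works modulo $p$ and takes no inverse
limits. For the same reason it needs no finiteness of Galois cohomology.

\medskip

\noindent{\it Sources}.
The symbol \eqref{rho} is Kato's \cite{Ka}, in the form used in
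\cite[\S5.3]{A}. It descends from the formulas of Br\"uckner and Vostokov;
see \cite{Ty} for a related map on $\delta$-rings. Lemma \ref{steinberg} is
therefore known. We prove it directly, with a primitive which is a form of
the $p$-adic dilogarithm (cf.\ \cite{Co}, \cite{Be}). The passage from
iterated derivatives to Lambert coefficients is the one used for instanton
numbers in \cite{KSV}, \cite{SVW}. Our relation \eqref{second} is the
counterpart of Asakura's $\{\tau_\infty(\xi),q\}=0$. The new point is that it
can be read off from the two ends of an annulus.

\section{Preliminaries}
\subsection{$K_2$ of local rings}
We write $\K_2$ for the Zariski sheaf attached to Quillen's $K_2$. Its stalks
are the groups $K_2$ of the local rings, and its sections can be pulled back
along any morphism of schemes. The map $\dlog:\K_2\to\Omega^2$ commutes with
pull-back and sends $\{a,b\}$ to $da/a\wedge db/b$.

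\begin{thm}[van der Kallen \cite{vdK}]\label{vdk}
Let $O$ be a local ring with infinite residue field. The symbol identifies
$K_2(O)$ with the quotient of $O^*\ot_\Z O^*$ by the elements $a\ot(1-a)$,
where $a,1-a\in O^*$.
\end{thm}

\subsection{Regulator maps}\label{regsect}
This subsection and the next are needed only for Theorem B. Let $W$ be a
smooth variety over a field of characteristic zero, and let
\[
c:\vg(W,\K_2)\lra H^2_{\text{\'et}}(W,\Z/p(2))
\]
be the Chern class map. It is natural in $W$ and in the ground field.

\begin{thm}[Suslin {\cite[Corollary 23.4]{Su}}]\label{suslin}
The kernel of $c$ is $p\,\vg(W,\K_2)$.
\end{thm}

Over $\C$, the class $c(\xi)$ is the reduction of a Betti class
$c_B(\xi)\in H^2(W,\Z(2))$ whose complexification is represented by
$\dlog\xi$. Hence $c_B(\xi)$ has type $(0,0)$ in the mixed Hodge structure
$H^2(W,\Q(2))$. The residue of $c_B(\xi)$ along a boundary divisor is, up to
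sign, the class of the tame symbol of $\xi$.

\subsection{Elliptic surfaces and boundary maps}\label{setup}
Let $F$ be a field of characteristic zero with absolute Galois group $G_F$.
Let $\pi:X\to C$ be a smooth projective elliptic surface over $F$ with a
section $e$. It need not be minimal. We impose the condition {\bf (Rat)} of
\cite{A}: the multiplicative fibers lie over $F$-rational points
$P_1,\dots,P_s$, and each contains a standard N\'eron polygon over $F$. Let
$r_i$ be the order of the pole of the $j$-invariant at $P_i$. Fix a nonempty
open set $S^0\subset C-\{P_1,\dots,P_s\}$ and put $U^0=\pi^{-1}(S^0)$.

Choose a component of the $i$-th polygon, and a point of its normalization
lying over a node. For $\xi\in\vg(U^0_{\ol F},\K_2)$, let $\partial_i\xi$ be
the order at this point of the tame symbol of $\xi$ along this component.
This defines
\[
\partial=(\partial_1,\dots,\partial_s):\vg(U^0_{\ol F},\K_2)\lra\Z^{\op s}.
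\]
It vanishes on classes pulled back from $S^0_{\ol F}$. By {\bf (Rat)} we have
$\partial(g\xi)=\partial\xi$ for $g\in G_F$.

\section{Theorem A}
\subsection{The Tate curve}
Let $p$ be an odd prime. Let $R$ be the ring of integers of a finite
unramified extension of $\Q_p$, and $\sigma$ its Frobenius automorphism. Fix
$r\ge1$ and put
\[
A=R((t)),\qquad q=t^r,\qquad \vartheta=t\,\frac{d}{dt}.
\]
(Our $t$ is the $q_0$ of \cite{A}.) The Tate curve $E\subset{\mathbb P}^2_A$
has equation $y^2+xy=x^3+a_4(q)x+a_6(q)$. We use the following formal
identities (\cite[V \S3]{Si}). With $s_1=\sum_{m\ge1}q^m/(1-q^m)^2$, the series
\begin{equation}\label{xy}
x(u)=\sum_{m\in\Z}\frac{q^mu}{(1-q^mu)^2}-2s_1,\qquad
y(u)=\sum_{m\in\Z}\frac{(q^mu)^2}{(1-q^mu)^3}+s_1
\end{equation}
in $\Z[u^{\pm1},(1-u)^{-1}][[q]]$ satisfy the equation of $E$. Termwise
differentiation gives $u\,\partial x/\partial u=2y+x$. For this reason the
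generator $dx/(2y+x)$ of $\vg(E,\Omega^1_{E/A})$ is written $du/u$.

\subsection{Statement of Theorem A}
As $E$ is a smooth curve over $A$, there is a natural map
$\Omega^2_{E/R}\to\Omega^1_{A/R}\ot_A\Omega^1_{E/A}$. Composing it with
$da\mapsto\vartheta(a)\,dt/t$, we can write, for $\xi\in\vg(E,\K_2)$,
\begin{equation}\label{deff}
\dlog\xi=f\,\frac{dt}{t}\frac{du}{u},\qquad f=\sum_k c_kt^k\in A.
\end{equation}
Choose a $\Z_p$-basis $\{\zeta_i\}$ of $R$ consisting of roots of unity.
There are unique $a_k^{(i)}\in\Z_p$, the \emph{Lambert coefficients} of $f$,
such that
\begin{equation}\label{lambert}
f=\sum_{k\le0}c_kt^k+\sum_{k\ge1}\sum_i
a_k^{(i)}\frac{\zeta_it^k}{1-\zeta_it^k}.
\end{equation}

\begin{mainthm}{A}
For every $\xi\in\vg(E,\K_2)$ we have $r\,a_k^{(i)}\in k^2\Z_p$ for all
$k\ge1$ and all $i$. In particular, if $p$ is prime to $2r$, then the Lambert
coefficients of every element of $\dlog K_2(E)$ satisfy
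$a_k^{(i)}\in k^2\Z_p$.
\end{mainthm}

The second sentence is Theorem A of \cite{A}. The first also covers the case
$p\mid r$, and classes in $\vg(E,\K_2)$ when $p=3$.

\section{Construction of the symbol $\rho$}\label{symbolsect}
Fix $n\ge1$. A \emph{$\vp$-ring} is a ring $\Lambda$ without $p$-torsion,
together with an endomorphism $\vp$ such that $\vp(a)\equiv a^p$ mod
$p\Lambda$. For any ring $\Lambda$ we put
\[
\Lambda_n=\Lambda/p^n\Lambda,\qquad
M(\Lambda)=\Omega^1_{\Lambda_n}/d\Lambda_n,
\]
where $\Omega^1$ denotes absolute K\"ahler differentials.

\subsection{The Steinberg relation}
Let $\Lambda$ be a $p$-adically complete $\vp$-ring. For $a,b\in\Lambda^*$ put
$\ell(a)=p^{-1}\log(\vp(a)/a^p)\in\Lambda$ and
\begin{equation}\label{rho}
\rho(a,b)=\ell(a)\frac{db}{b}-\ell(b)\frac{da}{a}+\ell(a)\,d\ell(b)
\ \in\Omega^1_{\Lambda_n}.
\end{equation}
The map $\ell$ is a homomorphism, so $\rho$ is bimultiplicative.

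\begin{lem}\label{steinberg}
If $a$ and $1-a$ are units, then $\rho(a,1-a)\in d\Lambda_n$.
\end{lem}
\begin{pf}
Let $\mathcal P$ be the $p$-adic completion of $\Z[w^{\pm1},(1-w)^{-1},z]$.
Map it to $\Lambda$ by $w\mapsto a$, $z\mapsto\ell(a)$. As $p$ is odd,
$\lambda=w^pe^{pz}$ lies in $\mathcal P$ and maps to $\vp(a)$. Hence
\[
L=\frac1p\log\frac{1-\lambda}{(1-w)^p}=\sum_{j\ge0}L_j(w)z^j\ \in\mathcal P
\]
maps to $\ell(1-a)$. So it suffices to show that
\[
\omega=z\,\frac{d(1-w)}{1-w}-L\,\frac{dw}{w}+z\,dL
\]
is exact in $\Omega^1_{\mathcal P_n}$. Differentiating $L$ gives
\begin{equation}\label{pde}
\partial_zL=-\frac{\lambda}{1-\lambda},\qquad
w\,\partial_wL=\partial_zL+\frac{w}{1-w}.
\end{equation}
Since $\partial_z\lambda=p\lambda$, the first formula shows that
$j!\,L_j\in p^{j-1}\mathcal P$ for $j\ge1$. Also
$\ord_p((j+1)!)\le\lfloor j/2\rfloor\le j-1$ for $j\ge1$. Therefore
\[
G=\int_0^zL\,dz=\sum_{j\ge0}L_j\frac{z^{j+1}}{j+1}
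\]
converges in $\mathcal P$. Integrating the second formula of \eqref{pde} in
$z$ gives $w\,\partial_wG=L-L_0+zw/(1-w)$. It follows that
\[
\omega=d(zL-G)-L_0\,\frac{dw}{w}.
\]
The power series expansion of $L_0=p^{-1}\log\bigl((1-w^p)/(1-w)^p\bigr)$ is
$\sum_{p\nmid m}w^m/m$. The ring $(\Z/p^n)[w^{\pm1},(1-w)^{-1}]$ embeds in
$(\Z/p^n)((w))$, so in $\mathcal P_n$ we have
\[
L_0=\frac{1}{1-w^{p^n}}\sum_{0<m<p^n,\ p\nmid m}\frac{w^m}{m}.
\]
Finally $d(w^{p^n})=0$ modulo $p^n$, and so
\[
L_0\,\frac{dw}{w}=
d\Bigl(\frac{1}{1-w^{p^n}}\sum_{0<m<p^n,\ p\nmid m}\frac{w^m}{m^2}\Bigr).
\]
\end{pf}

\subsection{Gluing}
\begin{prop}\label{glue}
For $\vp$-rings $\Lambda$ such that $\Lambda/p$ contains an infinite field,
there are homomorphisms $\rho:\vg(\Spec\Lambda,\K_2)\to M(\Lambda)$ with the
following properties.
\begin{enumerate}
\item[$(1)$] They are natural for ring homomorphisms commuting with $\vp$.
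\item[$(2)$] Let $D_1,D_2$ be commuting derivations of $\Lambda$ with
$D_i\vp=p\,\vp D_i$. If $\eta\in\Omega^1_{\Lambda_n}$ represents $\rho(\xi)$,
then in $\Lambda_n$
\[
D_1(\eta(D_2))-D_2(\eta(D_1))=(\vp-1)\bigl((\dlog\xi)(D_1,D_2)\bigr).
\]
\end{enumerate}
\end{prop}
\begin{pf}
The kernel $N$ of $d:\Lambda_n\to\Omega^1_{\Lambda_n}$ is a subring
containing all $p^n$-th powers. Hence $\Spec\Lambda_n\to\Spec N$ is a
homeomorphism. As $d$ is $N$-linear, $M(\Lambda)$ is an $N$-module, and
$M(\Lambda)[1/h^{p^n}]=M(\Lambda[1/h])$ for $h\in\Lambda$. So this module
defines a sheaf on $\Spec\Lambda_n$ with global sections $M(\Lambda)$, with
sections $M(\Lambda[1/h])$ on basic open sets, and with stalks
$M(\Lambda_\fp)$.

The map $\vp$ extends to the $p$-adic completion of any localization of
$\Lambda$, because $\vp(h)\equiv h^p$ mod $p$. Completion does not change
$M$. Thus \eqref{rho} makes sense for units of $\Lambda[1/h]$ or of
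$\Lambda_\fp$. For a prime $\fp\ni p$, Theorem \ref{vdk} and Lemma
\ref{steinberg} show that it defines a homomorphism
$K_2(\Lambda_\fp)\to M(\Lambda_\fp)$.

Let $\xi\in\vg(\Spec\Lambda,\K_2)$. Each such $\fp$ has a neighborhood
$\Spec\Lambda[1/h]$ on which $\xi$ is a sum of symbols $\{a_j,b_j\}$. The
germs of $\sum\rho(a_j,b_j)\in M(\Lambda[1/h])$ depend only on the germs of
$\xi$. So these sections glue to an element $\rho(\xi)\in M(\Lambda)$.

Properties (1) and (2) are local, so it is enough to check them on symbols.
Then (1) is clear. The left side of (2) is $d\eta(D_1,D_2)$, and
\[
d\rho(a,b)=\Bigl(\frac{da}{a}+d\ell(a)\Bigr)\wedge
\Bigl(\frac{db}{b}+d\ell(b)\Bigr)-\frac{da}{a}\wedge\frac{db}{b}.
\]
The relation $D_i\vp=p\,\vp D_i$ gives $D_ia/a+D_i\ell(a)=\vp(D_ia/a)$, and
likewise for $b$. This proves (2).
\end{pf}

\section{Proof of Theorem A}\label{pfAsect}
\subsection{Step 1 : The annulus}
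Let $B^+$ be the $t$-adic completion of $R[t,u,v]/(uv-q)$, and put
\[
B=B^+[1/t],\qquad B'=R[u,u^{-1}]((t)).
\]
These are the rings of the annulus $|q|\le|u|\le1$ and of the circle $|u|=1$.
An element of $B$ is uniquely a series
\[
b=b_0+\sum_{j\ge1}(b_ju^j+b_{-j}v^j),\qquad
b_j\in A,\quad b_j\to0\ \text{$t$-adically as }|j|\to\infty.
\]
The two boundary circles give injective $A$-algebra maps $B\to B'$:
\[
\iota_0:(u,v)\longmapsto(u,q/u),\qquad \iota_1:(u,v)\longmapsto(qu,1/u).
\]
We identify $B$ with $\iota_0(B)$. Let $[\,\cdot\,]:B'\to A$ be the
coefficient of $u^0$.

Let $\vp$ act by $\sigma$ on $R$ and raise $t,u,v$ to the $p$-th power. Then
$B$ and $B'$ are $\vp$-rings whose reductions mod $p$ contain $\F_p((t))$,
and $\iota_0,\iota_1$ commute with $\vp$. The derivations $D_t=t\partial_t$
and $D_u=u\partial_u$ of $B'$ commute, preserve $B$, and satisfy
$D\vp=p\,\vp D$. On monomials one checks, for $b\in B$ and $b'\in B'$,
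\begin{equation}\label{rules}
[\iota_1b]=[b],\quad [D_tb']=\vartheta[b'],\quad [D_ub']=0,\quad
D_t\iota_1b=\iota_1(D_t+rD_u)b.
\end{equation}

\begin{lem}\label{unif}
There is an $A$-morphism $\nu:\Spec B\to E$ whose composites with the two
maps $\Spec B'\to\Spec B$ are equal. For $\xi$ and $f$ as in \eqref{deff}, we
have $(\dlog\nu^*\xi)(D_t,D_u)=f$.
\end{lem}
\begin{pf}
Writing the terms with $m<0$ in \eqref{xy} by means of $v=q/u$, we get
\begin{align*}
x&=\sum_{m\ge0}\Bigl(\frac{q^mu}{(1-q^mu)^2}+\frac{q^mv}{(1-q^mv)^2}\Bigr)-2s_1,\\
y&=\sum_{m\ge0}\Bigl(\frac{(q^mu)^2}{(1-q^mu)^3}-\frac{q^mv}{(1-q^mv)^3}\Bigr)+s_1.
\end{align*}
Put $\Delta=(1-u)^3(1-v)^3$. Then $\Delta x,\Delta y\in B^+$, and
\[
\Delta y\equiv u^2(1-v)^3-v(1-u)^3\mod tB^+.
\]
Every maximal ideal of $B^+$ contains $t$, hence $uv$. If it also contains
$\Delta$, then $(u,v)$ is $(1,0)$ or $(0,1)$ in the residue field, and there
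$\Delta y=\pm1$. So $\Delta y$ and $\Delta$ generate the unit ideal, and
$(\Delta x:\Delta y:\Delta)$ is a $B$-valued point $\nu$ of $E$.

The substitutions $\iota_0$ and $\iota_1$ turn the two series above into the
same series \eqref{xy}. Thus the two $B'$-valued points of $E$ agree at the
generic point of the integral scheme $\Spec B'$, and so they are equal.

Locally a 2-form on $E$ is a sum of forms $da\wedge\omega$ with $a\in A$.
Since $D_ua=0$, the pull-back of such a form takes the value
$\vartheta(a)\,(\nu^*\omega)(D_u)$ on $(D_t,D_u)$. As $D_ux=2y+x$, the form
$dx/(2y+x)$ takes the value $1$ on $D_u$. This gives the last assertion.
\end{pf}

\subsection{Step 2 : The constant terms}
Let $\eta\in\Omega^1_{B_n}$ represent $\rho(\nu^*\xi)$, and put
$\alpha=\eta(D_t)$ and $\beta=\eta(D_u)$. Proposition \ref{glue} (2) and Lemma
\ref{unif} give $D_t\beta-D_u\alpha=\vp f-f$. Taking the coefficient of $u^0$
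and using \eqref{rules}, we obtain
\begin{equation}\label{first}
\vartheta[\beta]=\vp f-f\qquad\text{in }A_n.
\end{equation}
By Lemma \ref{unif}, the two images of $\nu^*\xi$ in $\vg(\Spec B',\K_2)$
coincide. Hence Proposition \ref{glue} (1) gives
$\iota_1\eta-\iota_0\eta=dg$ for some $g\in B'_n$. Evaluating on $D_t$, we get
$\iota_1(\alpha+r\beta)-\iota_0\alpha=D_tg$. The coefficient of $u^0$ is
\begin{equation}\label{second}
r[\beta]=\vartheta[g]\qquad\text{in }A_n.
\end{equation}
Together, \eqref{first} and \eqref{second} say that
$r(\vp f-f)=\vartheta^2[g]$ in $A_n$. Since $n$ is arbitrary,
\begin{equation}\label{cong}
r\bigl(c_k-\sigma(c_{k/p})\bigr)\in k^2R\qquad(k\ge1),
\end{equation}
where $c_{k/p}=0$ if $p\nmid k$.

\subsection{Step 3 : End of the proof}
By \eqref{lambert}, $c_k=\sum_{j\mid k}\sum_ia_j^{(i)}\zeta_i^{k/j}$ for
$k\ge1$. The roots of unity in $R$ have order prime to $p$, so
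$\sigma(\zeta_i)=\zeta_i^p$. Therefore
\[
c_k-\sigma(c_{k/p})=\sum_{j\mid k,\ p\nmid(k/j)}\ \sum_ia_j^{(i)}\zeta_i^{k/j}.
\]
Every $j$ in this sum satisfies $j^2\Z_p=k^2\Z_p$. By induction on $k$, we
may assume $ra_j^{(i)}\in k^2\Z_p$ for the terms with $j<k$. Then
\eqref{cong} gives $\sum_ira_k^{(i)}\zeta_i\in k^2R$. As the $\zeta_i$ form a
basis of $R$, Theorem A follows.\hfill Q.E.D.

\section{Theorem B}
We return to the notation of \S\ref{setup}. From now on, cohomology with
coefficients in $\Z/p$ or $\Z_p$ is \'etale cohomology.

\begin{mainthm}{B}
Suppose that $p\nmid6r_1\cdots r_s$ and that $H^3(X_{\ol F},\Z_p)$ is torsion
free.
\begin{enumerate}
\item[$(1)$] We have
$\partial\vg(U^0,\K_2)\ot\Z_p=\partial\vg(U^0_{\ol F},\K_2)\ot\Z_p$.
\item[$(2)$] If moreover $H^2(X_{\ol F},\Z/p(2))^{G_F}=0$, then
$\Z_p^{\op s}/(\partial\vg(U^0_{\ol F},\K_2)\ot\Z_p)$ is torsion free.
\end{enumerate}
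\end{mainthm}

In \cite{A}, part (1) is proved under the further assumption that finite
$p$-torsion $G_F$-modules have finite cohomology.

\section{Proof of Theorem B}
We may assume $s\ge1$.

\subsection{Cohomology modulo $p$}
Let $Q$ be the image of $H^2(X_{\ol F},\Z/p(2))$ in
$H^2(U^0_{\ol F},\Z/p(2))$.

\begin{lem}\label{coh}
Suppose that $p\nmid6r_1\cdots r_s$ and that $H^3(X_{\ol F},\Z_p)$ is torsion
free.
\begin{enumerate}
\item[$(1)$] As a $G_F$-module, $Q$ is isomorphic to a direct summand of
$H^2(X_{\ol F},\Z/p(2))$.
\item[$(2)$] The map $\pi^*:H^j(S^0_{\ol F},\Z/p)\to H^j(U^0_{\ol F},\Z/p)$
is bijective for $j\le1$.
\item[$(3)$] Let $\xi\in\vg(U^0_{\ol F},\K_2)$. If
$\partial\xi\in p\Z^{\op s}$, then $c(\xi)\in Q$. If $\partial\xi=0$, then
$c(\xi)=0$.
\end{enumerate}
\end{lem}
\begin{pf}
Put $T=(C-S^0)(\ol F)$ and $Z=\pi^{-1}(T)$.

(1). For $P\in T$, let $N_P$ be the lattice with basis the components of
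$\pi^{-1}(P)$ not meeting the section. By Kodaira's classification
(\cite{SS}), its discriminant is $\pm r_i$ if $P=P_i$, and divides $12$
otherwise. Blowing up changes only the sign. The section $e$ and a fiber
$\Phi$ span a unimodular lattice orthogonal to every $N_P$. Thus the
intersection form on $N=\Z e\op\Z\Phi\op\bigoplus_PN_P$ is nondegenerate mod
$p$, and
\[
H^2(X_{\ol F},\Z/p(1))=N/p\op(N/p)^\perp.
\]
In each fiber the component meeting $e$ has multiplicity one. So the
components of $Z$ span the subspace $I=\F_p\Phi\op\bigoplus_PN_P/p$. This is
the kernel of restriction to $U^0_{\ol F}$, and it has the $G_F$-stable
complement $\F_pe\op(N/p)^\perp$. Twisting by $\Z/p(1)$ gives (1).

For (2) and (3), the data descend to a countable algebraically closed
subfield of $\ol F$. By the base change and comparison theorems we may work
over $\C$, with singular cohomology.

(2). The divisor $Z$ has $\#T+\sum\rank N_P$ components, and
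$\dim I=1+\sum\rank N_P$. So the Gysin sequence gives
\[
\dim H^1(U^0,\Z/p)=\dim H^1(X,\Z/p)+\#T-1.
\]
The group $H_1(X,\Z)\cong H^3(X,\Z)$ has no $p$-torsion. Its rank is
$b_1(C)$, because the $j$-invariant is not constant (\cite{SS}). Hence
$\dim H^1(U^0,\Z/p)=b_1(S^0)$. The section splits $H_1(U^0,\Z)$ as
$H_1(S^0,\Z)\op H$, and the dimension count shows that $H$ is finite of order
prime to $p$. This proves (2). It also shows that $H^2(U^0,\Z)$ has no
$p$-torsion.

(3). Consider the exact sequence of mixed Hodge structures (\cite{De})
\[
H^2(X,\Z(2))\lra H^2(U^0,\Z(2))\stackrel{\mathrm{res}}{\lra}
H_1(Z,\Z)=\bigoplus_{P\in T}H_1(\pi^{-1}(P),\Z),
\]
and its analogue mod $p$. Additive fibers contribute $0$ to the last group.
Fibers of good reduction contribute torsion free groups of weight $-1$, which
contain no nonzero class of type $(0,0)$. The fiber over $P_i$ contributes
$\Z$, and there the residue of $c_B(\xi)$ is $\pm\partial_i\xi$ by
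\S\ref{regsect}.

So if $\partial\xi\in p\Z^{\op s}$, then $c(\xi)$ has zero residue and lies in
$Q$. If $\partial\xi=0$, then $c_B(\xi)$ lies in the image of
$H^2(X,\Z(2))$, which has weight $-2$. Being of type $(0,0)$, it is a torsion
class. Its order is prime to $p$, so $c(\xi)=0$.
\end{pf}

\subsection{Proof of Theorem B (1)}
If $\xi$ is defined over a finite Galois extension $F'/F$, its norm has
boundary $[F':F]\,\partial\xi$. Hence $\partial\vg(U^0,\K_2)$ has finite index
in $\partial\vg(U^0_{\ol F},\K_2)$. We show that the quotient has no element
of order $p$.

Suppose $p\,\partial\xi'=\partial\xi$ with $\xi'\in\vg(U^0_{\ol F},\K_2)$ and
$\xi\in\vg(U^0,\K_2)$. Subtracting $\pi^*e^*\xi$, we may assume $e^*\xi=0$.
Lemma \ref{coh} (3), applied to $\xi-p\xi'$, shows that $c(\xi)$ vanishes over
$\ol F$.

The section splits the Hochschild--Serre spectral sequence of $U^0$ into that
of $S^0$ and the kernel of $e^*$. By Lemma \ref{coh} (2), the second summand
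has $E_2^{ij}=0$ for $j\le1$. So the kernel of $e^*$ on $H^2(U^0,\Z/p(2))$
injects into $H^2(U^0_{\ol F},\Z/p(2))$. Thus $c(\xi)=0$ over $F$. By Theorem
\ref{suslin}, $\xi=p\xi''$ with $\xi''\in\vg(U^0,\K_2)$, and then
$\partial\xi'=\partial\xi''$.\hfill Q.E.D.

\subsection{Proof of Theorem B (2)}
Suppose $\partial\xi=pw$ with $\xi\in\vg(U^0_{\ol F},\K_2)$ and
$w\in\Z^{\op s}$. For $g\in G_F$ we have $\partial(g\xi-\xi)=0$. So Lemma
\ref{coh} (3) shows that $c(\xi)$ lies in $Q$ and is fixed by $G_F$. By Lemma
\ref{coh} (1) and the hypothesis, $Q^{G_F}=0$. Theorem \ref{suslin} now gives
$\xi=p\xi'$, so that $w=\partial\xi'$. Hence
$\Z^{\op s}/\partial\vg(U^0_{\ol F},\K_2)$ has no $p$-torsion.\hfill Q.E.D.

\end{document}
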